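\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\title[Miyaoka's bound for skew lines]{Miyaoka's bound for skew lines is not always attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyaoka proved that a smooth complex surface of degree $d$ in $\PP^3$
contains at most $2d(d-2)$ pairwise disjoint lines, and Bonnaf\'e asked
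whether this bound is optimal for every $d$. We show that it is not: no
smooth quintic contains $30$ pairwise disjoint lines. We also show that
the bound is attained in degree $12$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{subsct}
{\bf The problem.} For each integer $d\geq 3$, let $r_d$ be the largest
number of pairwise disjoint lines that can lie on a smooth surface of
degree $d$ in the complex projective space $\PP^3$. What is $r_d$?

The configuration of the $27$ lines on a cubic gives $r_3=6$. For
quartics $r_4=16$, the upper bound being due to Nikulin \cite{N}. In 1984
Miyaoka \cite{M}, \S2.2, deduced from his logarithmic Chern number
inequality that
\begin{equation}\label{miyaoka}
r_d\leq 2d(d-2)
\end{equation}
for every $d\geq 4$. As far as we know, this has remained the best upper
bound in every degree.

Later work has concentrated on examples. Rams found a quintic with $19$
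disjoint lines \cite{R1}, and surfaces of degree $d$ with $d(d-2)+2$
disjoint lines \cite{R2}. The latter number was raised to $d(d-2)+4$ by
Boissi\`ere and Sarti \cite{BS} for odd $d$, and by Ferreira, Lira and
Rojas \cite{FLR} for even $d$. It is also shown in \cite{FLR} that
$r_6=48$. Recently Bonnaf\'e \cite{B} found $96$ disjoint lines on the
Maschke octic. So \eqref{miyaoka} is an equality for $d=3,4,6,8$, and
Question~(1) in \cite{B} asks whether it is an equality for all $d$. The
first undecided case is $d=5$. There Yu and Zhu \cite{YZ} have
constructed surfaces with $24$ disjoint lines, whereas \eqref{miyaoka}
allows $30$.

We answer the question in the negative. Our main result,
Theorem~\ref{main}, says that a smooth quintic surface contains at most
$29$ pairwise disjoint lines.

We add two complements, both much easier. First, \eqref{miyaoka} is an
equality in one more degree: $r_{12}=240$, our Theorem~\ref{twelve}.
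Second, Question~(2) in \cite{B} asks whether the Maschke octic is the
only octic with $96$ disjoint lines. We do not decide this, but we
observe in Proposition~\ref{finite} that, for each $d\geq5$, only
finitely many surfaces attain Miyaoka's bound.

We do not determine $r_5$, which is now known to lie between $24$ and
$29$. Nor do we know whether \eqref{miyaoka} is strict for $d=7,9,10,11$
or for any $d\geq13$.
\end{subsct}

\begin{subsct}
{\bf The method.} Let $X$ be a smooth quintic, $H$ a plane section and
$L$ a union of $30$ disjoint lines on $X$. As in the proof of
\eqref{miyaoka}, we consider the bundle $\cE:=\Omega^1_X(\log L)$. Its
invertible subsheaves correspond to foliations of $X$, and their degrees
are bounded by means of the Bogomolov--Sommese vanishing theorem; see
Lemma~\ref{stability}. This part of the argument follows Bogomolov and
Miyaoka.

The discriminant $4c_2-c_1^2$ of $\cE$ is only $5$. It is so small that
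the Riemann--Roch theorem produces ten independent traceless maps
$\cE\to\cE(H)$. We show that the embedding of $X$ in $\PP^3$ leaves no
room for so many. The planes through one of the lines cut out a pencil of
plane quartics, and the ten maps remain independent on each quartic. But
a stable bundle of rank $2$ on a curve of genus $3$ admits only six such
maps. So $\cE$ is unstable on the generic member of the pencil. The
destabilizing subsheaf defines a foliation of $X$, and a second count of
sections shows that this foliation violates Lemma~\ref{stability}.

Traceless maps of this kind were used by Mestrano and Simpson \cite{MS}
to study obstructed bundles on quintic surfaces. The principle that
restriction to special curves can sharpen Bogomolov's inequality is also
known; see Li \cite{L} and Koseki \cite{Ko}. We do not need the results
of these papers.

We work over $\CC$ throughout.
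\end{subsct}

\begin{subsct}
{\bf Outline.} In Section~\ref{log} we collect the invariants of the
logarithmic cotangent bundle of a union of disjoint lines. In
Section~\ref{extremal} we study this bundle when Miyaoka's bound is
attained, in any degree. In Section~\ref{quintics} we restrict it to a
pencil of quartics and prove Theorem~\ref{main}.
Section~\ref{icosahedral} treats degree $12$, and Section~\ref{ball}
contains the finiteness statement.
\end{subsct}

\section{Disjoint lines and logarithmic forms}\label{log}

\begin{subsct}\label{numbers}
{\bf Intersection numbers.} Let $X\subset\PP^3$ be a smooth surface of
degree $d\geq5$. Let $H$ be a plane section and $K:=(d-4)H$, a canonical
divisor. Then $H^2=d$ and
$$
c_2(X)=d(d^2-4d+6),\qquad \chi(\cO_X)=\frac{d(d^2-6d+11)}{6}.
$$
Let $L_1,\dots,L_n$ be pairwise disjoint lines on $X$, and put
$L:=L_1+\cdots+L_n$. By adjunction, $L_i^2=2-d$.

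For each divisor $D$ on $X$, let
$$
\overline D:=D+\frac{1}{d-2}\sum_{i=1}^n(D\cdot L_i)L_i
$$
be its projection to the orthogonal complement of the $L_i$. The
projection is linear, $\overline L=0$, and
\begin{equation}\label{square}
\overline D^{\,2}=D^2+\frac{1}{d-2}\sum_{i=1}^n(D\cdot L_i)^2\geq D^2.
\end{equation}
Put
$$
P:=\overline H=H+\frac{1}{d-2}L.
$$
Then $P\cdot L_i=0$ for each $i$, and
\begin{equation}\label{PC}
P\cdot C\geq H\cdot C
\end{equation}
for every irreducible curve $C\subset X$ other than the $L_i$. In
particular, $P$ is nef. Also, $\overline D\cdot P=D\cdot P$ for every
$D$, and
\begin{equation}\label{Psquare}
P^2=H\cdot P=d+\frac{n}{d-2}.
\end{equation}
\end{subsct}

\begin{subsct}\label{bundle}
{\bf The logarithmic cotangent bundle.} Keep the notation of
Subsection~\ref{numbers}. Let $\cE:=\Omega^1_X(\log L)$, and let $\cS$ be
the bundle of traceless endomorphisms of $\cE$. It has rank $3$, and the
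trace form identifies it with its dual.

The residue sequence
$$
0\to\Omega^1_X\to\cE\to\cO_L\to0
$$
gives $c_1(\cE)=K+L$ and $c_2(\cE)=c_2(X)+(K+L)\cdot L=c_2(X)-2n$.
Therefore
\begin{equation}\label{Delta}
\Delta:=4c_2(\cE)-c_1(\cE)^2=d(3d^2-8d+8)-(d+2)n.
\end{equation}
We have $c_1(\cS)=0$ and $c_2(\cS)=\Delta$. So the Riemann--Roch theorem
and Serre duality yield
\begin{equation}\label{RR}
h^0(\cS)+h^0(\cS(K))\geq\chi(\cS)=3\chi(\cO_X)-\Delta.
\end{equation}
On each line the residue map gives an exact sequence
\begin{equation}\label{online}
0\to\Omega^1_{L_i}\cong\cO_{\PP^1}(-2)\to\cE|_{L_i}\to\cO_{\PP^1}\to0.
\end{equation}

We will use the following case of the Bogomolov--Sommese vanishing
theorem.
\end{subsct}

\begin{theorem}\label{BS}
{\rm (\cite{EV}, Cor.~6.9)} Let $X$ be a smooth complex projective
surface, $L$ a reduced simple normal crossing divisor and $A$ a divisor
on $X$. If there is a nonzero map $\cO_X(A)\to\Omega^1_X(\log L)$, then
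the Iitaka dimension of $A$ is at most $1$.
\end{theorem}

\begin{subsct}\label{subsheaves}
{\bf Invertible subsheaves.} Keep the notation of
Subsection~\ref{bundle}. A saturated subsheaf of $\cE$ of rank $1$ is
reflexive, hence of the form $\cO_X(A)$. It fits in an exact sequence
\begin{equation}\label{saturated}
0\to\cO_X(A)\to\cE\to\cI_Z(K+L-A)\to0,
\end{equation}
where $Z\subset X$ is a finite subscheme. Put
$$
\Xi:=2A-K-L.
$$
Since $c_2(\cE)=A\cdot(K+L-A)+\operatorname{length}(Z)$, we have
\begin{equation}\label{Xi}
\Xi^2=4\operatorname{length}(Z)-\Delta\geq-\Delta.
\end{equation}

On $X-Z$ the sheaf $\cO_X(A)$ is a subbundle of $\cE$. Consider there the
traceless endomorphisms that kill this subbundle, and those that preserve
it. They give a filtration of $\cS|_{X-Z}$ by subbundles, with successive
quotients $\cO(\Xi)$, $\cO$ and $\cO(-\Xi)$. Sections of locally free
sheaves extend across $Z$. Thus
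\begin{equation}\label{filtX}
h^0(\cS(D))\leq h^0(D+\Xi)+h^0(D)+h^0(D-\Xi)
\end{equation}
for every divisor $D$ on $X$. Likewise, for every smooth connected
projective curve $F\subset X-Z$,
\begin{equation}\label{filtF}
h^0(\cS|_F)\leq h^0(\cO_F(\Xi))+1+h^0(\cO_F(-\Xi)).
\end{equation}
\end{subsct}

\section{Extremal pairs}\label{extremal}

\begin{definition}
An \emph{extremal pair} of degree $d\geq5$ is a pair $(X,L)$, where
$X\subset\PP^3$ is a smooth surface of degree $d$ and $L$ is a sum of
$2d(d-2)$ pairwise disjoint lines on $X$.
\end{definition}

For an extremal pair we use the notation of Section~\ref{log}.
Substituting $n=2d(d-2)$ in \eqref{Psquare} and \eqref{Delta}, we get
\begin{equation}\label{values}
P^2=3d,\qquad (K+L)\cdot P=3d(d-4),\qquad \Delta=d(d-4)^2.
\end{equation}

\begin{lemma}\label{stability}
Let $(X,L)$ be an extremal pair of degree $d\geq5$, and $A$ a divisor on
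$X$. If there is a nonzero map $\cO_X(A)\to\cE$, then
$$
A\cdot P\leq d(d-4).
$$
\end{lemma}

\begin{proof}
Passing to the saturation adds an effective divisor to $A$, and $P$ is
nef. So we may assume that we are in the situation of
Subsection~\ref{subsheaves}. We have
$\overline\Xi=2\overline A-(d-4)P$. By \eqref{square}, \eqref{Xi} and
\eqref{values},
$$
4\overline A^{\,2}-4(d-4)A\cdot P+3d(d-4)^2
=\overline\Xi^{\,2}\geq\Xi^2\geq-d(d-4)^2.
$$
Equivalently,
$$
\overline A^{\,2}\geq(d-4)\big(A\cdot P-d(d-4)\big).
$$

Suppose that $A\cdot P>d(d-4)$. Then $\overline A^{\,2}>0$ and
$\overline A\cdot P>0$. For $m$ large and divisible we have
$(K-m\overline A)\cdot P<0$, and so $h^2(m\overline A)=0$. By the
Riemann--Roch theorem, $\overline A$ is big.

Now, since $Z$ is finite, the map $\cO_X(A)\to\cE$ is nonzero on each
$L_i$. It follows from \eqref{online} that $A\cdot L_i\leq0$ for each
$i$. Hence $A-\overline A$ is effective, and $A$ is big as well. This
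contradicts Theorem~\ref{BS}.
\end{proof}

\begin{proposition}\label{sections}
Let $(X,L)$ be an extremal pair of degree $d\geq5$. Then
$$
h^0(\cS)=0\quad\text{and}\quad h^0(\cS(K))\geq\frac{d(d-3)(7-d)}{2}.
$$
\end{proposition}

\begin{proof}
Suppose that $\varphi$ is a nonzero traceless endomorphism of $\cE$. Its
determinant is a constant. Choose $\mu\in\CC$ such that
$\mu^2+\det\varphi=0$. Then $\varphi-\mu$ has determinant zero, and is
nonzero because $\varphi$ is not a scalar. So its kernel is a saturated
subsheaf $\cO_X(A)$ of rank $1$.

By \eqref{saturated}, the image of $\varphi-\mu$ is isomorphic to
$\cI_Z(K+L-A)$. The inclusion of this image in $\cE$ extends across $Z$
to a nonzero map $\cO_X(K+L-A)\to\cE$. Applying Lemma~\ref{stability}
twice, we obtain
$$
3d(d-4)=A\cdot P+(K+L-A)\cdot P\leq2d(d-4),
$$
which is absurd. Thus $h^0(\cS)=0$.

It now follows from \eqref{RR} and \eqref{values} that
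\[
h^0(\cS(K))\geq\frac{d(d^2-6d+11)}{2}-d(d-4)^2=\frac{d(d-3)(7-d)}{2}.
\qedhere
\]
\end{proof}

\section{Quintic surfaces}\label{quintics}

\begin{subsct}\label{pencil}
{\bf The residual pencil.} Let $X\subset\PP^3$ be a smooth quintic, and
$L_1,\dots,L_n$ pairwise disjoint lines on $X$, with $n\geq1$. In the
notation of Section~\ref{log}, we have $K=H$ and $L_i^2=-3$.

The two linear forms defining $L_1$ generate $\cO_X(H-L_1)$. So they
define a morphism
$$
f\colon X\to\PP^1,
$$
whose fibers $F\sim H-L_1$ are the curves residual to $L_1$ in the plane
sections containing it. A general fiber is a smooth plane quartic. It is
thus connected, of genus $3$, with canonical sheaf $\omega_F=\cO_F(H)$.
The class $F$ is nef, and
$$
H\cdot F=4,\qquad L_1\cdot F=4,\qquad L_i\cdot F=1\quad\text{for }i>1.
$$
Therefore
\begin{equation}\label{degree}
\deg(\cE|_F)=(H+L)\cdot F=n+7.
\end{equation}
\end{subsct}

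\begin{lemma}\label{restriction}
In the situation of Subsection~\ref{pencil}, assume that $h^0(\cS)=0$.
Then, for every smooth fiber $F$ of $f$,
$$
h^0(\cS(H))\leq6+h^0(\cS|_F).
$$
\end{lemma}

\begin{proof}
By \eqref{online}, the bundle $\cS|_{L_1}$ has a filtration whose
quotients are line bundles of degrees $-2$, $0$ and $2$. Since
$L_1^2=-3$, the bundle $\cS(L_1)|_{L_1}$ has no nonzero sections. Hence
$$
h^0(\cS(L_1))=h^0(\cS)=0.
$$
Since $H-F\sim L_1$, there is an exact sequence
$$
0\to\cS(L_1)\to\cS(H)\to\cS|_F\otimes\omega_F\to0.
$$
So $h^0(\cS(H))\leq h^0(\cS|_F\otimes\omega_F)$. The bundle
$\cS|_F\otimes\omega_F$ has rank $3$ and degree $12$ on a curve of genus
$3$, so its Euler characteristic is $6$. Finally,
$h^1(\cS|_F\otimes\omega_F)=h^0(\cS|_F)$ by Serre duality, as $\cS$ is
self-dual.
\end{proof}

\begin{lemma}\label{moving}
In the situation of Subsection~\ref{pencil}, let $D$ be a divisor on $X$
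of Iitaka dimension at most $1$, with $h^0(D)=r+1\geq2$. Then
$D\cdot P\geq3r$.
\end{lemma}

\begin{proof}
Let $\psi\colon X^\circ\to\PP^r$ be the map given by $|D|$, where
$X^\circ\subseteq X$ is the complement of the base locus. The closure of
its image is an irreducible nondegenerate curve $B$, and so
$\deg B\geq r$. Each nonempty fiber of $\psi$ has pure dimension $1$.

Lines and smooth conics on $X$ have self-intersection $-3$ and $-4$,
respectively. Each is thus the only irreducible curve in its numerical
class, and there are at most countably many of them. Hence, for all but
countably many $b\in B$, the fiber $\psi^{-1}(b)$ is nonempty and every
component of its closure has degree at least $3$.

A very general hyperplane meets $B$ in $\deg B$ distinct points of this
kind. The corresponding member of $|D|$ then contains at least $r$
distinct irreducible curves of degree at least $3$. Since $P$ is nef, the
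statement follows from \eqref{PC}.
\end{proof}

\begin{theorem}\label{main}
A smooth complex quintic surface in $\PP^3$ contains at most $29$
pairwise disjoint lines.
\end{theorem}

\begin{proof}
Suppose that a smooth quintic $X$ contains pairwise disjoint lines
$L_1,\dots,L_{30}$. Then $(X,L)$ is an extremal pair of degree $5$. By
Proposition~\ref{sections},
\begin{equation}\label{ten}
h^0(\cS)=0\quad\text{and}\quad h^0(\cS(H))\geq10.
\end{equation}
Let $f$ be the morphism of Subsection~\ref{pencil}. By
Lemma~\ref{restriction},
\begin{equation}\label{four}
h^0(\cS|_F)\geq4
\end{equation}
for every smooth fiber $F$. By generic base change, the same inequality
holds on the generic fiber $F_\eta$, which is a smooth, geometrically
connected curve over the function field of $\PP^1$.

We claim that $\cE|_{F_\eta}$ is not semistable. Indeed, semistability is
preserved by extension of the ground field (\cite{HL}, Cor.~1.3.8). By
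\eqref{degree}, the degree of $\cE|_{F_\eta}$ is $37$, an odd number. So
if $\cE|_{F_\eta}$ were semistable, it would be stable over the algebraic
closure. Its only endomorphisms would then be the scalars, contrary to
\eqref{four}.

Thus $\cE|_{F_\eta}$ has a line subbundle of degree at least $19$. Let
$\cO_X(A)\subset\cE$ be the saturated subsheaf extending it. Let $Z$ and
$\Xi=2A-H-L$ be as in Subsection~\ref{subsheaves}. Then
$$
\Xi\cdot F=2A\cdot F-37
$$
is positive and odd.

Choose a smooth fiber $F$ disjoint from $Z$. Since $\cO_F(-\Xi)$ has
negative degree, \eqref{filtF} and \eqref{four} give
$h^0(\cO_F(\Xi))\geq3$. On a curve of genus $3$, a line bundle of degree
at most $3$ has at most two independent sections, by the theorems of
Riemann--Roch and Clifford. So $\Xi\cdot F\geq4$, and in fact
$\Xi\cdot F\geq5$, by parity. It follows that $(H-\Xi)\cdot F<0$. As $F$
is nef,
$$
h^0(H-\Xi)=0.
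$$

Now apply \eqref{filtX} with $D=H$. Since $h^0(H)=4$ and $H+\Xi=2A-L$, we
deduce from \eqref{ten} that
$$
h^0(2A)\geq h^0(2A-L)\geq10-4=6.
$$
By Theorem~\ref{BS}, the Iitaka dimension of $2A$ is at most $1$. Hence
Lemma~\ref{moving} yields $2A\cdot P\geq15$. On the other hand,
Lemma~\ref{stability} yields $2A\cdot P\leq10$. This contradiction
finishes the proof.
\end{proof}

\begin{corollary}\label{answer}
We have $24\leq r_5\leq29$. In particular, Miyaoka's bound
$r_d\leq2d(d-2)$ is not optimal for $d=5$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{main}. Smooth quintics with $24$ pairwise
disjoint lines are given in \cite{YZ}, Thm.~5.1.
\end{proof}

\begin{remark}
For $n$ disjoint lines on a quintic, \eqref{Delta} and \eqref{RR} give
$\chi(\cS)=7n-200$. For $n=29$ this number is $3$, which is compatible
with Lemma~\ref{restriction} even when $\cE$ is stable on the general
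fiber. So the argument does not exclude $29$ lines. It is also special to
low degree, since the lower bound in Proposition~\ref{sections} is not
positive for $d\geq7$.
\end{remark}

\section{Surfaces of degree twelve}\label{icosahedral}

\begin{subsct}\label{graphs}
{\bf Graphs of linear maps.} Let $\phi$ be a binary form of degree $d$
without multiple roots. Then the surface $X_\phi\subset\PP^3$ given by
$$
\phi(x_0,x_1)=\phi(x_2,x_3)
$$
is smooth. For each $g\in\operatorname{GL}_2(\CC)$, the graph
$\{(v,gv)\,|\,v\in\CC^2\}$ defines a line $L_g\subset\PP^3$. This line
lies on $X_\phi$ if $\phi\circ g=\phi$. Two lines $L_g$ and $L_h$ meet if
and only if $h^{-1}g$ has $1$ as an eigenvalue.

These lines are classical; see \cite{CHM} and \cite{BS}, where all the
lines on $X_\phi$ are counted. For the icosahedral form below there are
$864$ of them. It remains only to select a large disjoint subset.
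\end{subsct}

\begin{theorem}\label{twelve}
Let $\phi(x,y):=xy(x^{10}+11x^5y^5-y^{10})$. Then the smooth surface
$X_\phi$ contains $240$ pairwise disjoint lines. Consequently,
$r_{12}=240$.
\end{theorem}

\begin{proof}
The form $\phi$ has distinct roots. By Klein \cite{K}, it is invariant
under a binary icosahedral group $G\subset\operatorname{SL}_2(\CC)$,
which has order $120$ and whose image in $\operatorname{PGL}_2(\CC)$ is
the alternating group $A_5$. Let $\zeta$ be a primitive $12$-th root of
unity. Since $\phi$ has degree $12$, the lines $L_g$ and $L_{\zeta g}$
lie on $X_\phi$ for every $g\in G$.

An element of $G$ with an eigenvalue $1$ is the identity, because it is
diagonalizable and has determinant $1$. So the $120$ lines $L_g$ are
pairwise disjoint, and so are the $120$ lines $L_{\zeta g}$.

Suppose that $L_{\zeta g}$ meets $L_h$, for certain $g,h\in G$. Then
$h^{-1}g$ has eigenvalues $\zeta^{-1}$ and $\zeta$. Its image in
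$\operatorname{PGL}_2(\CC)$ has thus order $6$. But $A_5$ has no element
of order $6$.

We have found $240$ pairwise disjoint lines. By \eqref{miyaoka}, no
smooth surface of degree $12$ has more.
\end{proof}

\section{Finiteness}\label{ball}

\begin{subsct}\label{facts}
{\bf Ball quotients.} Our last statement is a direct consequence of two
known theorems. For a normal projective surface $Y$ with only quotient
singularities, with local fundamental groups $G_p$, put
$$
e_{\rm orb}(Y):=e(Y)-\sum_{p\in\operatorname{Sing}Y}\Big(1-\frac1{|G_p|}\Big),
$$
where $e(Y)$ is the topological Euler number. Let $\mathbb B\subset\CC^2$
be the unit ball.
\begin{enumerate}
\item (\cite{KNS}) If $K_Y$ is ample and $K_Y^2=3e_{\rm orb}(Y)$, then
$Y\cong\Gamma\backslash\mathbb B$ for a cocompact lattice
$\Gamma\subset\operatorname{PU}(2,1)$ acting freely outside a discrete
set. The covolume of $\Gamma$ is then a universal constant times $K_Y^2$.
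\item (\cite{W}) The group $\operatorname{PU}(2,1)$ has only finitely
many conjugacy classes of lattices with covolume below a given bound.
\end{enumerate}
\end{subsct}

\begin{proposition}\label{finite}
For each $d\geq5$ there are, up to projective equivalence, only finitely
many smooth surfaces of degree $d$ in $\PP^3$ containing $2d(d-2)$
pairwise disjoint lines.
\end{proposition}

\begin{proof}
Let $(X,L)$ be an extremal pair of degree $d$, and put $n:=2d(d-2)$.
Contract the $n$ lines. We obtain a normal projective surface $Y$ with
$n$ cyclic quotient singularities of order $d-2$, and $X$ is its minimal
resolution. The pullback of $K_Y$ is $\overline K=(d-4)P$. So $K_Y$ is
ample, by \eqref{PC}, \eqref{values} and the Nakai--Moishezon criterion.
Moreover,
$$
K_Y^2=3d(d-4)^2\quad\text{and}\quad
e_{\rm orb}(Y)=c_2(X)-2n+\frac{n}{d-2}=d(d-4)^2.
$$
By the two theorems in Subsection~\ref{facts}, there are finitely many
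possibilities for $Y$, hence for $X$, up to isomorphism.

Finally, $\operatorname{Pic}(X)$ is torsion-free and $K=(d-4)H$, so the
abstract surface $X$ determines the class of $H$. Since $X$ is embedded
by the complete system $|H|$, isomorphic surfaces are projectively
equivalent.
\end{proof}

\end{document}
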